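\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tmix}{T_{mix}}
\newcommand{\eps}{\varepsilon}

\title{Optimal mixing of global Markov chains on graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study global Markov chains for spin systems on $n$-vertex graphs whose maximum degree $\Delta$ may grow with $n$. Blanca and Zhang proved that the Swendsen--Wang dynamics for the ferromagnetic Potts model mixes in $O((\Delta\log n)^c)$ steps under $\eta$-spectral independence when $\beta\Delta=O(1)$. Under the same hypotheses we prove the bound $e^{O(1+\eta)}\log n$, which is optimal in both $n$ and $\eta$. A second argument, which does not use spectral independence, reaches the tree uniqueness threshold $\beta_u$ for large degrees. For every $q$ and $\delta>0$, all large $\Delta$, and $\beta\le(1-\delta)\beta_u(q,\Delta)$, the Swendsen--Wang dynamics mixes in $O(\log n)$ steps and the Glauber dynamics in $O(n\log n)$ steps on \emph{every} graph of maximum degree $\Delta$. For general spin systems with soft interactions and bounded marginals, we show that spectral independence gives $O(\log n)$ mixing of every systematic scan, without monotonicity, and block factorization of entropy. None of the constants depends on $\Delta$.
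\end{abstract}

\section{Introduction}

Spectral independence \cite{ALO20} bounds the pairwise influences in a spin system under every conditioning. On graphs of bounded degree it yields optimal mixing of the Glauber dynamics \cite{CLV21}, of the Swendsen--Wang and block dynamics \cite{BCC22}, and of the systematic scan \cite{BR26}. The constants in these results deteriorate with the maximum degree $\Delta$. For the Glauber dynamics this dependence has been removed under stronger forms of the condition, for two-spin systems in \cite{AJK22,CE22} and for the relaxation time of multi-spin systems in \cite{CF24}. For global chains, which update many vertices in one step, Blanca and Zhang \cite{BZ23} obtained three bounds that are polynomial in $\Delta$ and $\log n$. We replace each of them by an optimal one.

Let $G=(V,E)$ have $n\ge2$ vertices and maximum degree at most $\Delta$. A \emph{spin system} on $G$ is a distribution on $[q]^V$, $q\ge2$, of the form
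\begin{equation}\label{eq:gibbs}
\mu(\sigma)\propto\exp\Big(\sum_{uv\in E}K_{uv}(\sigma_u,\sigma_v)+\sum_{v\in V}U_v(\sigma_v)\Big).
\end{equation}
All potentials are real-valued, so hard constraints are excluded. The ferromagnetic Potts model has $K_{uv}(a,c)=\beta\one[a=c]$ with $\beta>0$, and $U_v=0$. A \emph{pinning} $\tau$ fixes the spins on a subset of $V$, and $\mu^\tau$ denotes the conditional distribution. The influence matrix $\Psi^\tau$ is indexed by pairs of an unpinned vertex and a spin. Its entries are
\[
\Psi^\tau((u,a),(v,c))=\one[u\ne v]\big(\mu^\tau(\sigma_v=c\mid\sigma_u=a)-\mu^\tau(\sigma_v=c)\big).
\]

\begin{definition}
The distribution $\mu$ is \emph{$\eta$-spectrally independent} if $\lambda_1(\Psi^\tau)\le\eta$ for every pinning $\tau$. It is \emph{$b$-marginally bounded} if $\mu^\tau(\sigma_v=a)\ge b$ for every $\tau$, every unpinned $v$ and every $a$.
\end{definition}

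\subsection{The Swendsen--Wang dynamics}

One step of the Swendsen--Wang (SW) dynamics puts each monochromatic edge into a set $A$ independently with probability $1-e^{-\beta}$. It then gives each component of $(V,A)$ an independent uniform color. Under a pinning, components that contain a pinned vertex keep their color.

Assuming $\eta=O(1)$ and $\beta\Delta=O(1)$, the main theorem of \cite{BZ23} bounds the mixing time by $O((\Delta\log n)^c)$, or by $O(\Delta^c\log n)$ with a larger $c$. Caputo, Chen and Parisi \cite{CCP25} raised the problem of proving $O(\log n)$ for unbounded degrees. Our first theorem does so.

\begin{theorem}\label{thm:SW}
For every $q\ge2$ and $B>0$ there is a constant $C=C(q,B)$ such that the following holds. If $\beta\Delta\le B$ and the Potts model on $G$ is $\eta$-spectrally independent, then
\[
\Tmix(P_{SW})\le e^{C(1+\eta)}\log n .
\]
The same bound holds under every pinning.
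\end{theorem}

Proposition~\ref{prop:tight} shows that the order $e^{\Theta(\eta)}\log n$ is attained when $q\ge3$. It also shows that the statement with pinnings is false without a bound on $\beta\Delta$. For regular graphs without pinned vertices, that bound is not needed.

\begin{corollary}\label{cor:regular}
If $G$ is regular, $\beta>0$ is arbitrary, and the Potts model on $G$ is $\eta$-spectrally independent, then $\Tmix(P_{SW})\le C(q,\eta)\log n$.
\end{corollary}

Fast mixing on all graphs of maximum degree $\Delta$ is expected below the tree uniqueness threshold
\begin{equation}\label{eq:betau}
\beta_u(q,\Delta)=\log\Big(1+\inf_{x>1}\frac{(x-1)(x^{\Delta-1}+q-1)}{x^{\Delta-1}-x}\Big).
\end{equation}
This is known for $q=2$ \cite{MS13,BCV20,BCC22}. For $q\ge3$, the SW bound of \cite{BZ23} covers $\beta\le2(1-\delta)/\Delta$, and the coupling bounds of \cite{BGP16} for the Glauber dynamics also stop short of $\beta_u$. Recently, Blanca, Gheissari, Park and Zhang \cite{BGPZ26} reached $\beta_u$ on \emph{random} regular graphs of fixed degree. They proved mixing in $O(\log n)$ steps for the SW dynamics and in $n\operatorname{polylog}n$ steps for the Glauber dynamics. They also showed that spectral independence can fail below $\beta_u$. Our second theorem treats all graphs once the degree bound is large.

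\begin{theorem}\label{thm:uniq}
For every $q\ge2$ and $\delta\in(0,1)$ there are constants $\Delta_0$ and $C$ such that the following holds. Let $\Delta\ge\Delta_0$ and $\beta\le(1-\delta)\beta_u(q,\Delta)$, and let $G$ be any $n$-vertex graph of maximum degree at most $\Delta$. Then, for the Potts model on $G$, the SW dynamics and every systematic scan mix in $C\log n$ steps, and the Glauber dynamics mixes in $Cn\log n$ steps.
\end{theorem}

For $q\ge3$ the threshold is best possible, since the SW dynamics is exponentially slow on random regular graphs just above $\beta_u$ \cite{CGG23}. Two questions are not settled here. One is Theorem~\ref{thm:uniq} for $\Delta<\Delta_0(q,\delta)$. The other is Corollary~\ref{cor:regular} for irregular graphs.

Both theorems are deduced from approximate tensorization of entropy with a constant free of $\Delta$. Under spectral independence we pass to a sparse random vertex set, as in \cite{CLV21}. Its density is a constant rather than $O(1/\Delta)$, so its components may be large. We control them by expanding discrete gradients over self-avoiding paths, in the spirit of \cite{SZ92,Wei06}. In the uniqueness region we show that after a burn-in most neighborhoods contain all colors in nearly equal proportions, an idea that goes back to work on colorings \cite{DF03}. Along such trajectories gradients contract. The burn-in is applied to the \emph{time-reversed} chain, and this is what produces an entropy inequality.

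\subsection{The systematic scan dynamics}

One step of the systematic scan performs a heat-bath update at every vertex in a fixed order. For monotone systems, \cite{BZ23} bounds the mixing time of the symmetrized scan (the order followed by its reverse) by $O(\Delta^c\log n)$. Blanca and Rafid \cite{BR26} removed monotonicity, with a constant exponential in $\Delta$.

\begin{theorem}\label{thm:scan}
If a spin system is $\eta$-spectrally independent and $b$-marginally bounded, then every systematic scan, symmetrized or not, mixes in $e^{C(1+\eta)}\log n$ steps, where $C=C(b)$.
\end{theorem}

We follow the plan of \cite{BR26} and bound the local entropies left after a scan by the entropy lost during it. The new ingredient is a commutator estimate in Hellinger distance that is linear in the strength of the interaction.

\subsection{The block dynamics}

Let $\alpha$ be a distribution on subsets of $V$, and let $\alpha_{\min}=\min_v\sum_{U\ni v}\alpha(U)$. The block dynamics $P_\alpha$ draws $U$ from $\alpha$ and resamples the spins in $U$ given the others.

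\begin{theorem}\label{thm:block}
If a spin system is $\eta$-spectrally independent and $b$-marginally bounded, then $\Tmix(P_\alpha)\le\alpha_{\min}^{-1}e^{C(1+\eta)}\log n$ for every $\alpha$ with $\alpha_{\min}>0$, where $C=C(b)$.
\end{theorem}

The bound in \cite{BZ23} is $\alpha_{\min}^{-1}(\Delta\log n)^c$. Degree-free bounds were proved in \cite{CCP25} for the Ising model in the uniqueness region and for interaction matrices of small norm. We obtain Theorem~\ref{thm:block} from a block factorization of entropy (Theorem~\ref{thm:GBF}). As a special case, this gives the $k$-partite factorization of \cite{BZ23} with a constant independent of $\Delta$ and $n$.

\section{Preliminaries}

\subsection{Mixing times and entropy decay}

We write $\Ent f=\E[f\log f]-\E[f]\log\E[f]$, with expectations under $\mu$ unless stated otherwise. By continuity it suffices to consider $f>0$. For $A\subseteq V$ let
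\[
P_Af=\E[f\mid\sigma_{V\setminus A}],\qquad \cD_A(f)=\Ent f-\Ent P_Af .
\]
If $\nu=f\mu$ is a distribution, then $(P_Af)\mu$ is its law after a heat-bath update of $A$. Moreover, $\cD_A(f)$ is the $\nu$-average of $\KL\big(\nu(\cdot\mid\sigma_{V\setminus A})\,\|\,\mu(\cdot\mid\sigma_{V\setminus A})\big)$. For $A\subseteq A'$ we have the chain rule
\begin{equation}\label{eq:chain}
\cD_{A'}(f)=\cD_A(f)+\cD_{A'}(P_Af),
\end{equation}
so $\cD_A$ is increasing in $A$.

The mixing time is the first time at which the total variation distance to $\mu$ is at most $1/4$ from every starting state. A chain $P$ has \emph{entropy decay with rate $r$} if $\KL(\nu P\|\mu)\le(1-r)\KL(\nu\|\mu)$ for all $\nu$. If $\mu$ is $b$-marginally bounded, then $\min_\sigma\mu(\sigma)\ge b^n$, and Pinsker's inequality gives
\begin{equation}\label{eq:mix}
\Tmix(P)\le\big\lceil r^{-1}\log(8n\log(1/b))\big\rceil .
\end{equation}

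\subsection{General spin systems}

From now on $\mu$ is $b$-marginally bounded, so $q\le1/b$. When $\beta\Delta\le B$, the Potts model and its pinnings satisfy this with $b=e^{-B}/q$. Unless stated otherwise, the letter $C$ and the symbol $\asymp$ involve constants that depend only on $b$ and may change from line to line.

We write $\osc=\max-\min$, and $\sigma^{v\to a}$ for $\sigma$ with the spin at $v$ set to $a$. Define the symmetric matrix
\[
J_{uv}=\max_{a,a'}\ \osc_c\big(K_{uv}(a,c)-K_{uv}(a',c)\big),
\]
with $J_{uv}=0$ for non-edges. Changing the spin at $u$ changes the conditional log-odds at $v$ by at most $J_{uv}$.

\begin{lemma}\label{lem:J}
For every $v$ we have $\sum_uJ_{uv}\le L:=(2/b)\log(1/b)$. In particular $\|J\|_{2\to2}\le L$.
\end{lemma}

\begin{proof}
Let $\phi_{u,a}(c)=K_{vu}(a,c)-K_{vu}(1,c)$. The conditional log-odds of $a$ against $1$ at $v$ equal a constant plus $\sum_u\phi_{u,a}(\sigma_u)$, and they lie in $[\log b,-\log b]$ for all $\sigma$. Hence $\sum_u\osc\phi_{u,a}\le2\log(1/b)$. Now sum over $a$ and use $J_{uv}\le\sum_a\osc\phi_{u,a}$.
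\end{proof}

Let $\nabla_vf(\sigma)=\osc_af(\sigma^{v\to a})$ and $d(f,g)=\|\sqrt f-\sqrt g\|_{L^2(\mu)}$, and put
\[
\cE_v(f)=\E\Big[\frac{(\nabla_vf)^2}{P_vf}\Big],\qquad \cE(f)=\sum_v\cE_v(f),\qquad d_v(f)=d(f,P_vf).
\]
For distributions $p,r$ on $[q]$ with $\min r\ge b$, we have the standard inequalities
\[
\tfrac14|p-r|_1^2\le\sum_a\big(\sqrt{p(a)}-\sqrt{r(a)}\big)^2\le\KL(p\|r)\le b^{-1}|p-r|_1^2 .
\]
The middle one holds on any finite space and for any $r$. For $\phi>0$, the choice $p\propto r\phi$ gives $\Ent_r\phi\asymp(\osc\phi)^2/r(\phi)\asymp(\osc\sqrt\phi)^2$. Applying these facts at a single site,
\begin{equation}\label{eq:equiv}
\cD_v(f)\asymp\cE_v(f)\asymp d_v(f)^2\asymp\E\big[(\nabla_v\sqrt f)^2\big].
\end{equation}

\section{Swendsen--Wang dynamics on general graphs}

\subsection{Factorization of entropy}

We say that $\mu$ satisfies \emph{approximate tensorization} (AT) with constant $\Lambda\ge1$ if $\Ent f\le\Lambda\sum_v\cD_v(f)$ for all $f$. Our two main technical theorems establish this property.

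\begin{theorem}\label{thm:ATSI}
If a spin system $\mu$ is $\eta$-spectrally independent and $b$-marginally bounded, then $\mu$ and all its pinnings satisfy AT with constant $e^{C(1+\eta)}$, where $C=C(b)$.
\end{theorem}

For the second theorem, let
\[
B_u=B_u(q)=\inf_{y>1}\frac{(y+q-1)\log y}{y-1}.
\]
Letting $y\to1$ shows that $B_u\le q$.

\begin{theorem}\label{thm:ATU}
For every $q\ge2$ and $B<B_u$ there are $\Delta_0$ and $\Lambda$ such that, if $\Delta\ge\Delta_0$ and $\beta\Delta\le B$, the Potts model on any graph of maximum degree at most $\Delta$ satisfies AT with constant $\Lambda$.
\end{theorem}

Theorem~\ref{thm:ATSI} is proved in Section~\ref{sec:ATSI}. Theorem~\ref{thm:ATU} relies on an analysis of the scan and is proved in Section~\ref{sec:ATU}. We use the following known result, which is quoted with a slightly better exponent in \cite{BZ23}.

\begin{theorem}[\cite{CLV21,BCC22}]\label{thm:UBF}
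Let $\mu$ be $\eta$-spectrally independent and $b$-marginally bounded. Let $\theta\in(0,1)$ and $n\ge\frac2\theta(4\eta/b^2+1)$. If $S$ is a uniformly random set of $\lceil\theta n\rceil$ vertices, then
\[
\Ent f\le(e/\theta)^{4\eta/b^2+2}\,\E_S\,\cD_S(f)\qquad\text{for all }f.
\]
\end{theorem}

\subsection{Proof of the main results for the SW dynamics: Theorems~\ref{thm:SW} and~\ref{thm:uniq}}

A comparison between the SW and Glauber dynamics on bounded-degree graphs was proved in \cite{BGPZ26}. We need one whose constant depends only on $q$ and $\beta\Delta$. The use of isolated vertices comes from \cite{BCV20}.

\begin{lemma}\label{lem:SW}
Let $\mu$ be a Potts model with $\beta\Delta\le B$, possibly pinned, that satisfies AT with constant $\Lambda$. Then $P_{SW}$ has entropy decay with rate $1/(1+C\Lambda)$, where $C=C(q,B)$.
\end{lemma}

\begin{proof}
Draw $\sigma$ from $\mu$, and draw $A$ by the percolation step. The recoloring step samples $\sigma$ given $A$. So with $h(A)=\E[f(\sigma)\mid A]$, the function $g=P_{SW}f$ equals $\E[h(A)\mid\sigma]$, and
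\begin{equation}\label{eq:SWdrop}
\Ent f-\Ent g\ge\Ent h-\Ent g=\E\Ent(h\mid\sigma).
\end{equation}
For an unpinned vertex $v$, let $A_v$ be the set of edges of $A$ at $v$, and let $h_v(\sigma,A_v)=\E[h\mid\sigma,A_v]$. Given $\sigma$, the edges are independent, and each is incident to two vertices. Shearer's inequality for product measures therefore gives
\[
\sum_v\Ent(h_v\mid\sigma)\le2\Ent(h\mid\sigma).
\]
Put $g_v(\sigma)=h_v(\sigma,\emptyset)$. This function does not depend on $\sigma_v$, because the law of $A\setminus A_v$ given $\sigma$ does not. Since $\Pr[A_v=\emptyset\mid\sigma]\ge e^{-B}$,
\[
\Ent(h_v\mid\sigma)\ge\E\big[(\sqrt{h_v}-\sqrt g)^2\mid\sigma\big]\ge e^{-B}\big(\sqrt{g_v(\sigma)}-\sqrt{g(\sigma)}\big)^2 .
\]
Also $\E(\nabla_v\sqrt g)^2\le(4/b)\,\E(\sqrt g-\sqrt{g_v})^2$. Together with \eqref{eq:equiv} and \eqref{eq:SWdrop}, these bounds give $\sum_v\cD_v(g)\le C(\Ent f-\Ent g)$. Applying AT to $g$ yields $\Ent g\le C\Lambda(\Ent f-\Ent g)$, which is the claim.
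\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
Combine Theorem~\ref{thm:ATSI}, Lemma~\ref{lem:SW} and \eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Fix $y>1$, put $x=y^{1/(\Delta-1)}$ in \eqref{eq:betau}, and let $\Delta\to\infty$. Taking the infimum over $y$ shows that $\limsup_\Delta\Delta\beta_u(q,\Delta)\le B_u$. So $\beta\Delta\le(1-\delta/2)B_u$ for large $\Delta$, and Theorem~\ref{thm:ATU} applies. Entropy decay at a constant rate follows from Lemma~\ref{lem:SW} for the SW dynamics and from Lemma~\ref{lem:scan} below for the scan. For the Glauber dynamics, convexity of $\Ent$ gives the rate $1/(\Lambda n)$. Now use \eqref{eq:mix}.
\end{proof}

\subsection{Proof of the first technical theorem: Theorem~\ref{thm:ATSI}}\label{sec:ATSI}

Let $\mathcal M$ be the family of distributions $\pi$ on $[q]^W$, $W\subseteq V$, that have the form \eqref{eq:gibbs} with the edge potentials of $G[W]$ and any vertex potentials, and that satisfy $\pi(\sigma^{u\to a})\le\pi(\sigma)/b$ for all $\sigma,u,a$. This family contains $\mu$ and is closed under pinning. Its members have single-site marginals at least $b/q\ge b^2$.

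Let $\kappa=e^L/b^2$. For a self-avoiding path $\gamma=(v_0,\dots,v_k)$ with $k\ge0$, write
\[
\gamma^+=v_k,\qquad w(\gamma)=\kappa^{k+1}\prod_{i=1}^kJ_{v_{i-1}v_i}.
\]

\begin{lemma}\label{lem:paths}
Let $\pi\in\mathcal M$ be a distribution on $[q]^W$, and let $v\in W$. For every function $f$,
\[
\osc_a\,\pi(f\mid\sigma_v=a)\le\sum_\gamma w(\gamma)\,\pi(\nabla_{\gamma^+}f),
\]
where the sum is over self-avoiding paths in $W$ that start at $v$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Fix spins $a_0,a_1$. For $i=0,1$, let $\pi_i$ be the law of $\sigma_{W\setminus v}$ given $\sigma_v=a_i$, and let $f_i$ be $f$ with $\sigma_v=a_i$. Then $\pi_1\propto\pi_0\exp(\sum_u\phi_u(\sigma_u))$ with $\osc\phi_u\le J_{uv}$. For $s\in[0,1]$, the distribution $\pi_s\propto\pi_0^{1-s}\pi_1^s$ belongs to $\mathcal M$, and $\pi_s\le e^L\pi_0$ by Lemma~\ref{lem:J}. Differentiating in $s$ gives
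\[
\pi_1(f_1)-\pi_0(f_0)=\pi_1(f_1-f_0)+\int_0^1\sum_{u\in W\setminus v}\operatorname{Cov}_{\pi_s}(f_0,\phi_u)\,ds .
\]
The first term is at most $b^{-2}\pi(\nabla_vf)$, which is covered by the path with no edges. Next,
\[
|\operatorname{Cov}_{\pi_s}(f_0,\phi_u)|\le J_{uv}\osc_c\pi_s(f_0\mid\sigma_u=c)\le J_{uv}\sum_{\gamma}w(\gamma)\,\pi_s(\nabla_{\gamma^+}f_0),
\]
where, by induction, $\gamma$ runs over self-avoiding paths in $W\setminus v$ that start at $u$. We have $\pi_s(\nabla_{\gamma^+}f_0)\le\kappa\,\pi(\nabla_{\gamma^+}f)$. Prepending $v$ to $\gamma$ multiplies its weight by $\kappa J_{uv}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ATSI}]
The hypotheses are inherited by pinnings, so it suffices to treat $\mu$. Put $x_u=\cE_u(f)^{1/2}$. Fix $S=\{s_1,\dots,s_m\}$ and let $W_i=\{s_1,\dots,s_i\}$. By \eqref{eq:chain}, $\cD_S(f)=\sum_i\cD_{W_i}(P_{W_{i-1}}f)$. Given the spins outside $W_i$, the function $P_{W_{i-1}}f$ depends only on the spin at $s_i$. So the single-site entropy bound and Lemma~\ref{lem:paths} give
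\[
\cD_{W_i}(P_{W_{i-1}}f)\le C\,\E\Big[\Big(\sum_\gamma w(\gamma)\frac{P_{W_i}\nabla_{\gamma^+}f}{\sqrt{P_{W_i}f}}\Big)^2\Big],
\]
where $\gamma$ runs over self-avoiding paths in $W_i$ that start at $s_i$. For $u\in W_i$, the Cauchy--Schwarz inequality and $P_{W_i}P_u=P_{W_i}$ show that $\E[(P_{W_i}\nabla_uf)^2/P_{W_i}f]\le x_u^2$. By Minkowski's inequality,
\begin{equation}\label{eq:weighted}
\cD_S(f)\le C\sum_{v\in V}\Big(\sum_{\gamma\text{ from }v}\one[\gamma\subseteq S]\,w(\gamma)\,x_{\gamma^+}\Big)^2 .
\end{equation}

Let $\theta=1/(8\kappa^2L^2)$, and suppose first that $n\ge\frac2\theta(4\eta/b^2+1)$. Take $S$ as in Theorem~\ref{thm:UBF}. A self-avoiding path with $k$ edges lies in $S$ with probability at most $(2\theta)^k$. Minkowski's inequality, applied over $S$ and then over $v$, gives
\[
\E_S\cD_S(f)\le C\Big\|\sum_{k\ge0}(\sqrt{2\theta}\,\kappa J)^kx\Big\|_2^2\le4C\|x\|_2^2 ,
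\]
because $\sqrt{2\theta}\,\kappa\|J\|_{2\to2}\le1/2$. Theorem~\ref{thm:UBF} and \eqref{eq:equiv} now give AT with the stated constant.

In the remaining case $n\le C(1+\eta)$. Take $S=V$ in \eqref{eq:weighted}. Every self-avoiding path has fewer than $n$ edges, so $\Ent f\le C\big(\sum_{k<n}(\kappa L)^k\big)^2\|x\|_2^2\le e^{Cn}\|x\|_2^2$.
\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:SW}, and regular graphs}

\begin{proposition}\label{prop:tight}
\emph{(a)} Let $q\ge3$ and $B>B_u$. There is $c>0$ such that, for all large $m$ and all multiples $n\ge m^3$ of $m$, some $n$-vertex Potts model with $\beta\Delta\le B$ is $2m$-spectrally independent and has $\Tmix(P_{SW})\ge e^{cm}\log n$.

\emph{(b)} The Potts model on a star with an even number $\Delta$ of leaves and $\beta=\Delta^{-1/2}$ is $O(1)$-spectrally independent. Under a suitable pinning, $\Tmix(P_{SW})\ge e^{\sqrt\Delta/2}/4$.
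\end{proposition}

\begin{proof}
(a) For $q\ge3$ the interval $(B_u,q)$ is nonempty. When $\beta m$ is a fixed point of it, the SW dynamics on $K_m$ has mixing time $e^{\Omega(m)}$ \cite{GLP17}. Choose this point below $B$. The chain is positive semidefinite and its stationary probabilities are at least $e^{-O(m)}$, so it has an eigenvalue $\lambda<1$ with $1-\lambda\le e^{-\Omega(m)}$. Let $\phi$ be a corresponding eigenfunction with $\max\phi=\max|\phi|=1$.

Let $G$ consist of $k=n/m$ disjoint copies of $K_m$. Each row of each influence matrix has absolute sum at most $2m$. Start every copy at a maximizer of $\phi$. The sum of $\phi$ over the copies has mean $k\lambda^t$ at time $t$ and mean $0$ at stationarity, with variance at most $k$ in both cases. By Chebyshev's inequality the chain has not mixed while $k\lambda^{2t}\ge16$.

(b) If the center is pinned, all influences vanish. Otherwise the influences between the center and a leaf are $O(\beta)$, and those between two leaves are $O(\beta^2)$. With weight $\sqrt\Delta$ on the center and $1$ on the leaves, the weighted absolute row sums of $\Psi^\tau$ are $O(1)$, and so is $\lambda_1(\Psi^\tau)$. Now pin half of the leaves to color $1$ and half to color $2$. The center has color $1$ with stationary probability at most $1/2$. It can leave that color only when it is isolated, which has probability $e^{-\beta\Delta/2}$ per step.
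\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $G$ be $\Delta$-regular. For $u\neq v$, let $R_{uv}$ be the stationary probability that $u$ and $v$ are connected in $A$, and let $R_{uu}=0$. Without pinning, the influence matrix has entries $R_{uv}(\one[a=c]-1/q)$, so $\lambda_1(R)\le\eta$. The law of $A$ dominates independent percolation with parameter $\hat p=(e^\beta-1)/(e^\beta+q-1)$ \cite{Gri06}. Hence $\hat p\Delta\le\eta$.

Let $k=\lfloor2\eta\rfloor+2$. If $\hat p^{\,k}<1/2$, then $\beta\le q\hat p/(1-\hat p)$ gives $\beta\Delta\le q\eta/(1-2^{-1/k})$, and Theorem~\ref{thm:SW} applies. If $\hat p^{\,k}\ge1/2$, then a connected subgraph on $k$ vertices would force $\lambda_1(R)\ge(k-1)/2>\eta$. So every component of $G$ has fewer than $k$ vertices. From any state, such a component is colored entirely with color $1$ in one step with probability at least $q^{-k}$. Coupling on these events gives $\Tmix\le\lceil q^k\log(4n)\rceil$.
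\end{proof}

\section{Systematic scan dynamics}

\subsection{Proof of the main result for the systematic scan: Theorem~\ref{thm:scan}}

\begin{lemma}\label{lem:comm}
For $u\ne v$ we have $d_v(P_uf)\le d_v(f)+CJ_{uv}\big(d_u(f)+d_v(f)\big)$.
\end{lemma}

\begin{proof}
The function $(x,y)\mapsto(\sqrt x-\sqrt y)^2$ is jointly convex, so $P_u$ does not increase the distance $d$. By the triangle inequality,
\[
d_v(P_uf)\le d(P_uf,P_uP_vf)+d(P_uP_vf,P_vP_uf)\le d_v(f)+d(P_uP_vf,P_vP_uf).
\]
Fix the spins outside $\{u,v\}$, and let $\pi$ be the conditional law of the pair. Maxima and oscillations below are over its $q^2$ states. The ratio of $\pi$ to the product of its marginals lies in $[e^{-J_{uv}},e^{J_{uv}}]$, and $J_{uv}\le L$. So both $P_uP_vf$ and $P_vP_uf$ are within $CJ_{uv}\osc f$ of $\pi(f)$. Both are also at least $b^2\max f$. Therefore
\[
\big|\sqrt{P_uP_vf}-\sqrt{P_vP_uf}\big|\le CJ_{uv}\osc\sqrt f .
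\]
Any two states are joined by one change at $u$ and one at $v$, and $\pi\ge b^2$. Hence $(\osc\sqrt f)^2\le C\pi\big[(\nabla_u\sqrt f)^2+(\nabla_v\sqrt f)^2\big]$. Average over the fixed spins and use \eqref{eq:equiv}.
\end{proof}

Let $w_1,\dots,w_k$ be distinct vertices, and let $g_i=P_{w_i}g_{i-1}$. Iterating Lemma~\ref{lem:comm} and using $\prod_u(1+CJ_{uv})\le e^{CL}$, we get, for $v\notin\{w_1,\dots,w_k\}$,
\begin{equation}\label{eq:iter}
d_v(g_k)\le C\Big(d_v(g_0)+\sum_{i\le k}J_{vw_i}\,d_{w_i}(g_{i-1})\Big).
\end{equation}
Now let $w_1,\dots,w_n$ be an ordering of $V$. Since $d_{w_j}(g_j)=0$, inequality \eqref{eq:iter} gives $d_{w_j}(g_n)\le C\sum_{i>j}J_{w_jw_i}d_{w_i}(g_{i-1})$. By Lemma~\ref{lem:J} and \eqref{eq:equiv},
\begin{equation}\label{eq:smooth}
\cE(g_n)\le C\sum_{i=1}^n\cE_{w_i}(g_{i-1}),\qquad \sum_{i=1}^n\cE_{w_i}(g_{i-1})\asymp\Ent g_0-\Ent g_n .
\end{equation}

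\begin{lemma}\label{lem:scan}
If $\mu$ satisfies AT with constant $\Lambda$, then every systematic scan has entropy decay with rate $1/(1+C\Lambda)$.
\end{lemma}

\begin{proof}
The scan in the order $w_1,\dots,w_n$ maps $g_0\mu$ to $g_n\mu$. By AT and \eqref{eq:smooth}, $\Ent g_n\le C\Lambda(\Ent g_0-\Ent g_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
Combine Theorem~\ref{thm:ATSI}, Lemma~\ref{lem:scan} and \eqref{eq:mix}. A symmetrized step consists of two scans, so it has at least the same rate.
\end{proof}

\subsection{The uniqueness region: Proof of Theorem~\ref{thm:ATU}}\label{sec:ATU}

In this section constants depend on $q$ and $B$. Put $\rho=B/B_u<1$, and note that $B/q\le\rho$. We will choose $m,\eps,T_0,T$ in this order, as functions of $q$ and $B$, and finally $\Delta_0\ge B$. The constants $C$ never depend on $T$.

\paragraph{The scan order.}
Partition $V$ into $m$ classes so as to minimize the number of edges inside classes. Each vertex then has at most $\Delta/m$ neighbors in its own class \cite{Lov66}. List the vertices class by class as $u_1,\dots,u_n$, extend the list periodically to all $t\in\mathbb Z$, and let $P=P_{u_1}\cdots P_{u_n}$. Define
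\[
\Gamma(t)=\{r:\ t<r<t+n,\ u_r\text{ is adjacent to }u_t\}.
\]
A \emph{path} of length $k$ is now a sequence of times $t_0,\dots,t_k$ with $t_{i+1}\in\Gamma(t_i)$.

Let $C_1$ be large enough for \eqref{eq:delta} and Lemma~\ref{lem:grad} below. It does not depend on $m$. Choose $m\ge4C_1B$. For each $s$ there is then a constant $K_s$, independent of $G$ and $\Delta$, with the following property:
\begin{equation}\label{eq:K}
\parbox{0.85\textwidth}{Within $s$ consecutive scans, the sum of $(2C_1\beta)^{\text{length}}$ over all paths with a given first time, or with a given last time, is at most $K_s$.}
\end{equation}
Indeed, the $s$ scans consist of $sm$ consecutive blocks, one for each class in each scan. The steps inside a block from or to a given time have total weight at most $2C_1B/m\le1/2$. A path has fewer than $sm$ other steps, and each contributes a factor of at most $2C_1B$.

\paragraph{Reduction to a contraction estimate.}
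Let $g_n=f$, $g_{t-1}=P_{u_t}g_t$ and $\delta_t=d_{u_t}(g_t)$, so that $g_0=Pf$. Since $J_{uv}=2\beta$ on edges, \eqref{eq:iter} gives
\begin{equation}\label{eq:delta}
\delta_t\le C_1d_{u_t}(f)+C_1\beta\sum_{r\in\Gamma(t),\,r\le n}\delta_r .
\end{equation}
Iterating, and using \eqref{eq:K} and the Schur test, we get $\sum_t\delta_t^2\le C\cE(f)$. By \eqref{eq:smooth}, both $\Ent f-\Ent Pf$ and $\cE(Pf)$ are at most $C\cE(f)$. We will show that
\begin{equation}\label{eq:goal}
\cE(P^Tf)\le\tfrac12\cE(f)\qquad\text{whenever }f=Pf'\text{ for some }f'>0 .
\end{equation}
This proves the theorem. Indeed, $\Ent P^kf\to0$, so for every $f>0$,
\[
\Ent f=\sum_{k\ge0}\big(\Ent P^kf-\Ent P^{k+1}f\big)\le C\sum_{k\ge0}\cE(P^kf)\le C^{T+1}\cE(f).
\]

Fix $f$ as in \eqref{eq:goal}. Changing one initial spin changes the probability of any outcome of a scan by a factor of at most $e^{2B}$. Hence
\begin{equation}\label{eq:reg}
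P_vf\le e^{2B}f\qquad\text{for all }v.
\end{equation}
Let $N=Tn$. Draw $X_0$ from $\mu$, and for $1\le t\le N$ obtain $X_t$ from $X_{t-1}$ by a heat-bath update at $u_t$. Put $f_t(x)=\E[f(X_N)\mid X_t=x]$, so that $f_{t-1}=P_{u_t}f_t$ and $f_0=P^Tf$. Let $c_t=X_t(u_t)$ for $t\ge1$, and $c_t=X_0(u_t)$ for $-n<t\le0$. For $-n<t\le N-n$ define
\[
p_t(c)\propto\exp\Big(\beta\sum_{r\in\Gamma(t)}\one[c_r=c]\Big),\qquad
\xi_t=\beta\max_{c,I}\sum_{r\in\Gamma(t)\cap I}\Big(\one[c_r=c]-\frac1q\Big)\in[0,B],
\]
where $p_t$ is a distribution on $[q]$ and $I$ ranges over intervals. The distribution $p_t$ is the law of $c_{t+n}$ given $X_{t+n-1}$. Since heat-bath updates are reversible, it is also the law of $c_t$ given $(c_r)_{r>t}$.

Put $y=e^{q\xi_t/(q-1)}$. Jensen's inequality over the $q-1$ colors other than $c$, followed by the definition of $B_u$, gives
\begin{equation}\label{eq:softmax}
p_t(c)-\frac1q\le\frac{y}{y+q-1}-\frac1q=\frac{(q-1)(y-1)}{q(y+q-1)}\le\frac{\xi_t}{B_u}.
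\end{equation}

\begin{lemma}[Burn-in]\label{lem:burn}
If $k\ge0$ and $-n<t\le N-(k+1)n$, then for every value of $X_N$,
\[
\E\big[(\xi_t-B\rho^k)_+\mid X_N\big]\le\frac{2qB}{(1-\rho)\sqrt\Delta}.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, inequality \eqref{eq:softmax} gives
\[
\xi_t\le\frac{\beta}{B_u}\sum_{r\in\Gamma(t)}\xi_r+\beta\sum_c\max_I\Big|\sum_{r\in\Gamma(t)\cap I}\big(\one[c_r=c]-p_r(c)\big)\Big| .
\]
Given $X_N$, the terms of the innermost sum are martingale differences in decreasing order of $r$. By Doob's inequality, the second term has conditional mean at most $2q\beta\sqrt\Delta\le2qB/\sqrt\Delta$. Every $r\in\Gamma(t)$ satisfies $r\le N-kn$, and $\beta|\Gamma(t)|/B_u\le\rho$. The lemma follows by induction on $k$.
\end{proof}

For $1\le t\le N-n$ put $\omega_t=\beta+\xi_t+\xi_{t-n}+\beta\sum_{r\in\Gamma(t)}\xi_{r-n}$.

\begin{lemma}[Propagation of gradients]\label{lem:grad}
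There are random weights $W_{tr}\in[0,C_1\beta]$, $1\le t,r\le N$, which vanish unless $r\in\Gamma(t)$, such that $M=\sum_{k\ge0}W^k$ satisfies
\begin{equation}\label{eq:grad}
\nabla_{u_t}f_t(X_t)\le C\,\E\Big[\sum_{r>N-n}M_{tr}\,\nabla_{u_r}f(X_N)\ \Big|\ X_t\Big].
\end{equation}
Moreover, for $t\le N-n$,
\begin{equation}\label{eq:W}
W_{tr}\le\beta e^{C\omega_t}\big(\one[c_r=c_t]+C(\xi_{r-n}+\beta)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t=\max_a|f_t(X_t^{u_t\to a})-f_t(X_t)|$, so that $Y_t\le\nabla_{u_t}f_t(X_t)\le2Y_t$. Fix $t$, write $v=u_t$ and $s=c_t$, and fix $a\ne s$. For $t\le r<t+n$ with $r\le N$, let $H_r=|f_r(X_r^{v\to a})-f_r(X_r)|$.

Consider the update of $u=u_r$ from $x=X_{r-1}$, where $t<r<t+n$ and $r\le N$. If $r\notin\Gamma(t)$, then $H_{r-1}\le\E[H_r\mid X_{r-1}]$. Suppose $r\in\Gamma(t)$. Let $p=p_{r-n}$ and $p'$ be the laws of the new spin at $u$ given $x$ and given $x^{v\to a}$, and let $\zeta_r=\xi_{r-n}+\beta$. We have $p'(c)\propto p(c)e^{\beta(\one[c=a]-\one[c=s])}$, and $p(c)=1/q+O(\zeta_r)$ by \eqref{eq:softmax}. The normalizing constant of $p'$ is thus $1+O(\beta\zeta_r)$, and
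\begin{align}
\log\big(p'(c)/p(c)\big)&=\beta\big(\one[c=a]-\one[c=s]\big)+O(\beta\zeta_r),\label{eq:ratio}\\
p'(c)-p(c)&=\beta p(s)\big(\one[c=a]-\one[c=s]\big)+O(\beta\zeta_r).\label{eq:diff}
\end{align}
Now write
\[
f_{r-1}(x^{v\to a})-f_{r-1}(x)=\sum_cp'(c)\big[f_r(x^{v\to a,\,u\to c})-f_r(x^{u\to c})\big]+\sum_c\big(p'(c)-p(c)\big)f_r(x^{u\to c}).
\]
The error terms in \eqref{eq:diff} sum to zero over $c$. So the last sum has absolute value at most $\beta p(s)|f_r(x^{u\to a})-f_r(x^{u\to s})|+C\beta\zeta_r\nabla_uf_r(x)$. It follows that
\[
H_{r-1}\le\E\Big[\frac{p'(c_r)}{p(c_r)}H_r+\beta\big(\one[c_r=s]+C\zeta_r\big)Y_r\ \Big|\ X_{r-1}\Big].
\]
If $t+n\le N$, then $H_{t+n-1}=0$, because $v$ is updated next. Otherwise $H_N\le\nabla_vf(X_N)$.

Let $Z_{tr}$ be the maximum over $a$ of the product of the ratios $p'/p$ met at the times in $\Gamma(t)$ before $r$. For $r\in\Gamma(t)$ put $W_{tr}=\beta Z_{tr}(\one[c_r=c_t]+C\zeta_r)$. Each ratio is at most $e^{2\beta}$, so all these products are at most $e^{2B}$, and $W_{tr}\le C_1\beta$. Chaining the inequalities for $H$ gives
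\[
Y_t\le\E\Big[\sum_rW_{tr}Y_r+e^{2B}\,\one[t>N-n]\,\nabla_{u_t}f(X_N)\ \Big|\ X_t\Big].
\]
The weight $W_{tr}$ is determined by $X_t,\dots,X_r$, so the Markov property lets us iterate this inequality. The result is \eqref{eq:grad}. Finally, summing \eqref{eq:ratio} gives $\log Z_{tr}\le q\xi_t+C\beta\sum_{j\in\Gamma(t)}\zeta_j\le C\omega_t$, which proves \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Let $x_r^2=(\nabla_{u_r}f)^2/P_{u_r}f$, evaluated at $X_N$, with $x_r\ge0$. Below, $t$ ranges over the first scan $[1,n]$, and $r,r'$ range over the last scan $(N-n,N]$. By \eqref{eq:smooth} and $P_{u_t}f_t\ge bf_t$,
\[
\cE(P^Tf)\le C\sum_t\E\Big[\frac{(\nabla_{u_t}f_t(X_t))^2}{f_t(X_t)}\Big]\le C\,\E\sum_t\Big(\sum_rM_{tr}x_r\Big)^2 .
\]
The second step uses \eqref{eq:grad}, the Cauchy--Schwarz inequality given $X_t$, and \eqref{eq:reg}. A further application of Cauchy--Schwarz gives
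\[
\cE(P^Tf)\le C\,\E\sum_rx_r^2\,\Theta_r,\qquad\text{where}\quad\Theta_r=\E\Big[\sum_{t,r'}M_{tr}M_{tr'}\ \Big|\ X_N\Big].
\]
Since $\E\sum_rx_r^2=\cE(f)$, it remains to make $\Theta_r$ uniformly small. This quantity is the expected total $W$-weight of pairs of paths with a common start in the first scan, one ending at $r$ and the other ending in the last scan.

Call a time $j\in[1,N-n]$ \emph{good} if $\omega_j\le\eps$, and let $W'$ be the restriction of $W$ to good times. By \eqref{eq:W}, row $j$ of $W'$ has sum at most $e^{C\eps}(B/q+C\eps)$, because each color appears at most $\Delta/q+\xi_j/\beta$ times in $\Gamma(j)$. The same bound holds for column $j$, because the times $i$ with $j\in\Gamma(i)$ form the set $\Gamma(j-n)$. Choose $\eps$ so that this bound is at most $\lambda=(1+\rho)/2<1$.

Next choose $T_0\ge2$ with $(2+B)B\rho^{T_0-1}\le\eps/2$, and call $j$ \emph{early} if $1\le j\le N-T_0n$. By Lemma~\ref{lem:burn} and Markov's inequality, given $X_N$, an early time fails to be good with probability at most $C/\sqrt\Delta$.

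Let $T>T_0+2$. A path from the first scan to the last has at least $T-T_0-2$ steps between early times, since each step advances by less than $n$. The rest of the path lies in the last $T_0+1$ scans. So, by \eqref{eq:K}, the paths of this kind whose early times are all good, and which have a given first or last time, have total weight at most $K_{T_0+1}\lambda^{T-T_0-2}/(1-\lambda)$.

For the remaining pairs we use $W\le C_1\beta$ and a union bound over their times. Two paths of lengths $k$ and $k'$ contain at most $2\cdot2^{k}2^{k'}$ times, so \eqref{eq:K} applies again. Altogether,
\[
\Theta_r\le\Big(\frac{K_{T_0+1}\lambda^{T-T_0-2}}{1-\lambda}\Big)^2+\frac{CK_T^2}{\sqrt\Delta}.
\]
Choosing $T$ and then $\Delta_0$ large enough proves \eqref{eq:goal}, and with it Theorem~\ref{thm:ATU}.
\end{proof}

\section{General block dynamics}

Theorem~\ref{thm:block} is a consequence of the following factorization.

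\begin{theorem}\label{thm:GBF}
Suppose that a $b$-marginally bounded spin system and all its pinnings satisfy AT with constant $\Lambda$. Then for all $\alpha$ and $f$,
\[
\alpha_{\min}\Ent f\le C\Lambda^2\sum_U\alpha(U)\,\cD_U(f).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
By convexity, $\Ent P_\alpha f\le\Ent f-\sum_U\alpha(U)\cD_U(f)$. Now apply Theorems~\ref{thm:ATSI} and~\ref{thm:GBF}, and then \eqref{eq:mix}.
\end{proof}

To prove Theorem~\ref{thm:GBF}, normalize $f$ so that $\nu=f\mu$ is a distribution. Let $g_v(\sigma)\in\mathbb R^q$ be the conditional law of $\sigma_v$ under $\mu$ given all other spins. Let $s_v(\sigma)=e_{\sigma_v}-g_v(\sigma)$, where $e_a$ is the $a$-th basis vector. Changing $\sigma_u$, $u\neq v$, changes $g_v$ and $s_v$ by at most $CJ_{uv}$ in the Euclidean norm $|\cdot|$. For $A\subseteq V\setminus v$ put
\[
Q_v(A)=\E_\nu\big|\E_\nu[s_v\mid\sigma_A]\big|^2 .
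\]
The next two lemmas bound these quantities from above and from below in terms of block entropies.

\begin{lemma}\label{lem:Qupper}
For every ordering $\prec$ of $V$ and every $U\subseteq V$, we have $\sum_{v\in U}Q_v(\{u:u\prec v\})\le C\cD_U(f)$.
\end{lemma}

\begin{proof}
Draw $X$ from $\nu$ and perform heat-bath updates at the vertices of $U$ in decreasing order. Let $X^v$ be the configuration just before $v$ is updated, and let $\eps_v=\E[s_v(X^v)\mid X^v_{V\setminus v}]$. This is the difference between the conditional law of the spin at $v$ before and after the update. By Pinsker's inequality, $\E|\eps_v|^2$ is at most twice the entropy lost in that update. The updates leave $P_Uf$ unchanged, so the total loss is at most $\cD_U(f)$. Thus $\sum_{v\in U}\E|\eps_v|^2\le2\cD_U(f)$.

Fix $v\in U$, and let $\mathcal F$ be generated by $(X_u)_{u\prec v}$. These spins are unchanged up to the update of $v$. Hence $\E[s_v(X^v)\mid\mathcal F]=\E[\eps_v\mid\mathcal F]$. An earlier update, at some $u\succ v$, changes the conditional mean of $s_v$ given $\mathcal F$ by at most $CJ_{uv}\E[|\eps_u|\mid\mathcal F]$, because the entries of $\eps_u$ sum to zero. Therefore
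\[
Q_v(\{u:u\prec v\})^{1/2}\le\|\eps_v\|_{L^2}+C\sum_{u\in U}J_{uv}\|\eps_u\|_{L^2}.
\]
Square, sum over $v\in U$, and use Lemma~\ref{lem:J}.
\end{proof}

\begin{lemma}\label{lem:Qlower}
For $S\subseteq V$ and $A=V\setminus S$,
\[
\sum_{v\in A}\big(\cD_{S\cup v}(f)-\cD_S(f)\big)\le C\sum_{v\in A}Q_v(A\setminus v)+C\Lambda\,\cD_S(f).
\]
\end{lemma}

\begin{proof}
Fix $\sigma_A$, and let $\pi'$ and $\pi$ be the conditional laws of $\sigma_S$ under $\nu$ and $\mu$. Put $z_v=\pi'(g_v)-\pi(g_v)$ for $v\in A$. Suppose a function $\phi$ satisfies $\nabla_u\phi\le c_u$ for all $u\in S$. Then AT for $\pi$ and the Herbst argument \cite[Section~6.1]{BLM13} give $\log\pi(e^{t(\phi-\pi\phi)})\le\Lambda t^2|c|^2/8$ for all $t$. By the variational formula for relative entropy,
\[
(\pi'\phi-\pi\phi)^2\le\tfrac12\Lambda|c|^2\KL(\pi'\|\pi).
\]
Take $\phi=\sum_{v\in A}\langle z_v,g_v\rangle$. Then $\pi'\phi-\pi\phi=\sum_v|z_v|^2$, and $|c|^2\le C\sum_v|z_v|^2$ by Lemma~\ref{lem:J}. Dividing and averaging over $\sigma_A$ gives
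\begin{equation}\label{eq:z}
\sum_{v\in A}\E_\nu|z_v|^2\le C\Lambda\,\cD_S(f).
\end{equation}

Now fix $v\in A$ and $\sigma_{A\setminus v}$, and let $p$ and $r$ be the conditional laws of $\sigma_v$ under $\nu$ and $\mu$. Then $\cD_{S\cup v}(f)-\cD_S(f)=\E_\nu\KL(p\|r)$. The stochastic matrix $R(a,\cdot)=\E_\mu[g_v\mid\sigma_{A\setminus v},\sigma_v=a]$ has entries at least $b$ and satisfies $rR=r$. Hence $|p-pR|_1\ge qb\,|p-r|_1$, and so $\KL(p\|r)\le C|p-pR|^2$. By the definitions,
\[
p-pR=\E_\nu[s_v\mid\sigma_{A\setminus v}]+\E_\nu[z_v\mid\sigma_{A\setminus v}].
\]
Thus $\E_\nu\KL(p\|r)\le C\big(Q_v(A\setminus v)+\E_\nu|z_v|^2\big)$. Sum over $v$ and use \eqref{eq:z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GBF}]
Give the vertices independent uniform labels $t_v\in[0,1]$, and let $S_t=\{v:t_v\le t\}$. With expectations over the labels, put
\[
F(t)=\E\,\cD_{S_t}(f),\qquad Q(t)=\sum_v\E\,Q_v(\{u\ne v:t_u>t\}).
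\]
Then $F(0)=0$ and
\[
(1-t)F'(t)=\E\sum_{v\notin S_t}\big(\cD_{S_t\cup v}(f)-\cD_{S_t}(f)\big).
\]
By Lemma~\ref{lem:Qlower}, $F'\le CQ+C\Lambda F$ on $[0,1/2]$. Gr\"onwall's inequality up to $t_0=1/(2\Lambda)$ gives
\[
F(t_0)\le C\int_0^1Q(t)\,dt=C\,\E\sum_vQ_v(\{u:t_u>t_v\}).
\]
Apply Lemma~\ref{lem:Qupper} to the ordering by decreasing label, and average over $U$ drawn from $\alpha$. This shows that $\alpha_{\min}F(t_0)\le C\sum_U\alpha(U)\cD_U(f)$.

It remains to bound $F(t_0)$ from below. By AT for the function $P_Sf$ and by \eqref{eq:chain},
\[
\Ent f-\cD_S(f)\le\Lambda\sum_{v\notin S}\cD_v(P_Sf)\le\Lambda\sum_{v\notin S}\big(\cD_{S\cup v}(f)-\cD_S(f)\big).
\]
Hence $\Ent f-F\le\Lambda F'$, and $F(t_0)\ge(1-e^{-t_0/\Lambda})\Ent f\ge\Ent f/(4\Lambda^2)$.
\end{proof}

\end{document}
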